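\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NL}{\textsf{NLOGSPACE}}

\title{An elementary proof for the almost-sure model checking\\ of stochastic timed automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertrand, Bouyer, Brihaye, Menet, Baier, Gr\"o{\ss}er and Jurdzi\'nski determined the complexity of almost-sure model checking for stochastic timed automata in three settings: safety properties, single-clock automata, and weak reactive automata. We give a short proof of their whole theorem. Its difficult part is that, in the last two settings, runs are almost surely fair. We derive this from one counting inequality, which needs only the Markov property and linearity of expectation. The rest of the fairness proof is an argument about a single run.
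\end{abstract}

\section{Introduction}

\subsection*{Stochastic timed automata.}
A timed automaton~\cite{AD94} becomes a stochastic process once its delays and edges are drawn at random. One may then ask whether a given property holds with probability~$1$. The main theorem of Bertrand et al.~\cite[Theorem~8.4]{BBB14} gives the complexity of this question for safety properties, and for much richer properties when the automaton has a single clock or is weak reactive.

The algorithms explore a finite graph, the \emph{thick graph}. Beyond safety, their correctness rests on fairness: almost surely, a run that keeps returning to a vertex keeps taking every arc out of it. This can fail with two clocks~\cite[Section~6]{BBB14}, because the probability of an arc depends on the clock values and may decay quickly along a run.

\subsection*{Overview of the contributions.}
We reprove all four parts of that theorem, with upper and lower bounds (Theorem~\ref{thm:main}). The starting point is that a finite pattern almost surely recurs if its probabilities, summed along the run, diverge. We fix one run that obeys this rule for countably many patterns, and check that it is fair.
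\begin{itemize}
\item If the run repeats a state infinitely often, it is fair, since each relevant series repeats a positive term. This covers a single clock that is reset infinitely often.
\item If a single clock is eventually never reset, it settles in a region. Then no arc can fire in a later region, and the remaining arcs have constant probabilities.
\item In a weak reactive automaton, long delays recur. After a long delay there are essentially finitely many states, so the first case applies.
\end{itemize}
We use no result of~\cite{BBB14}. We also repair two steps of the original argument, concerning timed specifications and LTL (Remarks~\ref{rem:product} and~\ref{rem:ltl}). The topological semantics of~\cite{BBB14} is not part of the theorem, and we do not discuss it.

\subsection*{Related work.}
The thick graph and the product with a specification come from~\cite{BBB14}. So do the ideas of sorting single-clock runs by their resets and of using long delays to erase clock values. That paper proves fairness separately for the two classes, using compact subregions for one, and excursion decompositions with conditional independence for the other.

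The closest simplification is by Bertrand, Bouyer, Brihaye and Carlier~\cite{BBBC18}. They recover results of~\cite{BBB14} from a general theory of attractors, decisiveness~\cite{ABM07} and sound abstractions. Bouyer et al.~\cite{BBRRV20} strengthen the underlying criterion by means of L\'evy's zero-one law. On that route one finds an attractor, bounds reachability probabilities uniformly on it, and transfers the conclusion through an abstraction to $\omega$-regular properties. Here Lemmas~\ref{lem:count} and~\ref{lem:repeat} take the place of that theory, and no martingale convergence is needed.

Lemma~\ref{lem:count} is not new. It is a form of one half of L\'evy's conditional Borel--Cantelli lemma~\cite[Section~12.15]{Wil91}, which is known to have elementary proofs~\cite{Fre73,Che78}. Nazeri et al.~\cite{NASS26} recently applied L\'evy's lemma to fairness in systems with additive noise. Reasoning on runs that satisfy countably many fairness requirements goes back to Pnueli~\cite{Pnu83}. Our contribution is the short passage from this lemma to the full theorem.

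\subsection*{Organisation.}
Sections~\ref{sec:prelim} and~\ref{sec:sta} set up the model and the thick graph. Section~\ref{sec:fair} proves the counting lemma, and Section~\ref{sec:classes} applies it to the two classes. Section~\ref{sec:algo} gives the complexity results, with the hardness proofs in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Timed automata}
A \emph{guard} over a finite set $X$ of clocks is a conjunction of constraints $x\sim c$, with $x\in X$, $c\in\mathbb N$ and ${\sim}\in\{<,\le,=,\ge,>\}$. A \emph{timed automaton} $\A$ has finitely many locations $\ell$. Each carries a guard $\Inv(\ell)$, its invariant, and a label, which is a set of atomic propositions. There are finitely many edges $e=(\ell,g,Y,\ell')$, where $g$ is a guard and $Y\subseteq X$.

A \emph{state} is a pair $s=(\ell,v)$, where $v\in\mathbb R_+^X$ satisfies $\Inv(\ell)$. We write $s+t$ for $(\ell,v+t)$. The edge $e$ is \emph{enabled} at $(\ell,v)$ if $v$ satisfies $\Inv(\ell)\wedge g$ and the valuation $v'$ obtained by resetting $Y$ to $0$ satisfies $\Inv(\ell')$. Taking $e$ then leads to $(\ell',v')$. A transition consists of a delay followed by an edge, and runs are written
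\[
s_0\xrightarrow{\tau_1,e_1}s_1\xrightarrow{\tau_2,e_2}\cdots .
\]
Since invariants are convex, they hold throughout each delay. The set $I(s,e)$ of those $t\ge0$ for which $e$ is enabled at $s+t$ is an interval. As in~\cite{BBB14}, we assume that $I(s)=\bigcup_e I(s,e)$ is never empty.

\subsection{Regions}
We use the standard partition of valuations into regions~\cite{AD94}. Two valuations are in the same region if they have the same clocks above the largest constant and agree, for the other clocks, on integer parts, on which fractional parts vanish, and on the order of fractional parts. With a single clock we use the coarser regions of~\cite{LMS04}: if $0=c_0<\dots<c_k$ lists $0$ and the constants of $\A$, they are the points $\{c_i\}$, the open intervals between consecutive points, and $(c_k,\infty)$.

In both cases the guards and invariants of $\A$ are constant on regions, and a reset maps a region into a region. Moreover, for $v$ in a region $r$, the set
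\[
D(v,r')=\{t\ge0 : v+t\in r'\}
\]
is empty, a singleton, or an interval of positive length. Which case occurs depends only on the regions $r$ and $r'$. For $s=(\ell,v)$ with $v\in r$, we put $[s]=(\ell,r)$.

\subsection{Specification languages}
A \emph{simple safety property} requires all visited locations to have a label from a given safe set. A \emph{limit condition} depends only on the set of locations visited infinitely often, and can be evaluated in logarithmic space using membership queries to that set. B\"uchi and Muller conditions, whether written on locations, labels or propositions, are limit conditions; Muller families are listed explicitly. LTL formulas are built with Boolean connectives and $\U$, and are read on the sequence of labels.

A \emph{specification automaton} $\B$ is a timed automaton without invariants, with clocks of its own, whose edges read labels. It is deterministic and complete: for each location, label and valuation, exactly one edge reading that label is enabled. It starts with its clocks at $0$, in a location determined by the label of $s_0$. At step $n$ it waits $\tau_n$ and reads the label of $s_n$. It accepts according to a limit condition, such as a B\"uchi or Muller condition on its locations. It is \emph{untimed} if it has no clocks.

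\section{Stochastic timed automata and the thick graph}\label{sec:sta}

\subsection{The probability measure}
A \emph{stochastic timed automaton} is a timed automaton with positive weights on its edges and, for each state $s$, a probability measure $\mu_s$ on $\mathbb R_+$. The measure depends measurably on $s$ and satisfies:
\begin{description}
\item[(H1)] $\mu_s(I(s))=1$.
\item[(H2)] If $I(s)$ has positive length, then $\mu_s$ is equivalent to Lebesgue measure on $I(s)$. Otherwise $I(s)$ is finite, and each of its points has positive mass.
\end{description}
From $s$ we draw a delay $\tau$ with law $\mu_s$. We then choose among the edges enabled at $s+\tau$, in proportion to their weights. This Markov chain has a law $\Prob_s$ on infinite runs.

The \emph{almost-sure model-checking problem} asks whether a property has $\Prob_s$-probability~$1$. Its input is the underlying timed automaton, a rational state $s$ (or just $[s]$), and the property. In the cases we treat, the answer will not depend on the weights and measures.

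\subsection{The product with a specification}
The locations of $\A\ltimes\B$ are pairs of locations of $\A$ and $\B$. Its edges are the pairs $(e,f)$ such that $f$ reads the label of the target of $e$. Guards are conjoined and resets are united. Invariants, weights and delay measures are those of the $\A$-component.

When $e$ is enabled, exactly one pair $(e,f)$ is enabled, and otherwise none is. So the product is a stochastic timed automaton whose first component is distributed as a run of $\A$. Acceptance by $\B$ is a limit condition on the product.

\subsection{The thick graph}
A \emph{move} from $q=(\ell,r)$ is a triple $a=(q,r',e)$ such that $D(v,r')\neq\emptyset$ for $v\in r$, and $e$ is enabled on $(\ell,r')$. A transition from $q$ \emph{performs} $a$ if its delay ends in $r'$ and its edge is $e$. The move determines the location and region reached. From $s=(\ell,v)$ in $q$, it is performed with probability
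\begin{equation}\label{eq:move}
p_a(s)=\theta_a\,\mu_s\bigl(D(v,r')\bigr),
\end{equation}
where the constant $\theta_a>0$ is the share of $e$ in the total weight enabled on $(\ell,r')$.

\begin{defi}
The move $a$ is \emph{thick} if $D(v,r')$ has positive length, or if the delay sets of all moves from $q$ are singletons. The \emph{thick graph} $\G(\A)$ has the pairs $[s]$ as vertices and the thick moves as arcs.
\end{defi}

\begin{lem}\label{lem:support}
Almost every run from $s$ follows a path of $\G(\A)$. Each finite path $\pi$ of $\G(\A)$ starting at $[s]$ is followed with probability $p_\pi(s)>0$.
\end{lem}

\begin{proof}
The set $I(s)$ is the union of the delay sets of the moves from $[s]$. By (H2) and~\eqref{eq:move}, $p_a(s)>0$ exactly when $a$ is thick. This gives the first claim. The second follows by induction on length: $p_{a\pi}(s)$ is the integral of the positive function $p_\pi(s_1)$ over the event that the first transition performs $a$, and that event has positive probability.
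\end{proof}

\section{When is the thick graph correct?}\label{sec:fair}

By Lemma~\ref{lem:support}, a simple safety property holds almost surely from $s$ if and only if no unsafe vertex is reachable from $[s]$. For limit conditions we need fairness.

\subsection{Fairness and limit conditions}
A run is \emph{fair} if every arc whose source it visits infinitely often is performed infinitely often. A \emph{BSCC} is a strongly connected component that no arc leaves.

\begin{prop}\label{prop:bscc}
Suppose that almost every run from $s$ is fair. A limit condition holds almost surely from $s$ if and only if it holds for the set of locations of each BSCC of $\G(\A)$ reachable from $[s]$.
\end{prop}

\begin{proof}
The set of vertices that a path visits infinitely often is strongly connected. For a fair path no arc leaves this set, so it is a reachable BSCC. Conversely, by Lemma~\ref{lem:support}, each reachable BSCC is entered with positive probability and is then almost surely never left.
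\end{proof}

\subsection{A counting lemma}
A \emph{pattern} $W$ of length $k\ge1$ is a measurable set of finite runs with $k$ transitions. It \emph{occurs at $n$} if the part of the run from $s_n$ to $s_{n+k}$ belongs to $W$. Let $p_W(s)$ be the $\Prob_s$-probability that $W$ occurs at $0$.

\begin{lem}\label{lem:count}
For almost every run from $s$, if $\sum_n p_W(s_n)=\infty$, then $W$ occurs infinitely often.
\end{lem}

\begin{proof}
Fix $m$. Let $T$ be the first index $n\ge m$ at which $W$ occurs, with $T=\infty$ if there is none. The event $\{n<T+k\}$ says that $W$ occurs at no index in $[m,n-k]$, so it is determined by the run up to $s_n$. By the Markov property,
\[
\mathbb E_s\Bigl[\,\sum_{m\le n<T+k}p_W(s_n)\Bigr]
=\mathbb E_s\bigl[\#\{n : m\le n<T+k,\ W\text{ occurs at }n\}\bigr]\le k,
\]
since all the counted indices lie in $[T,T+k)$. Hence $\sum_{n\ge m}p_W(s_n)$ is almost surely finite on $\{T=\infty\}$. Take the union over $m$.
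\end{proof}

We use two countable families of patterns: the nonempty finite paths of $\G(\A)$, and the patterns ``one of these $k$ delays exceeds $c$'' for integers $k\ge 1$ and $c\ge0$. Call a run \emph{typical} if it follows a path of $\G(\A)$ and satisfies the implication of Lemma~\ref{lem:count} for all these patterns. Almost every run is typical.

Call two states $s,s'$ \emph{twins} if $[s]=[s']$ and $p_\pi(s)=p_\pi(s')$ for every finite path $\pi$. In particular, every state is its own twin.

\begin{lem}\label{lem:repeat}
If a typical run has pairwise twin states at infinitely many positions, then it is fair.
\end{lem}

\begin{proof}
Let $n$ be one of these positions, and let $a$ be an arc whose source is visited infinitely often. The run itself supplies a path $\pi$ from $[s_n]$ to the source of $a$. By Lemma~\ref{lem:support}, $p_{\pi a}(s_n)>0$. This same number appears infinitely often in the series $\sum_j p_{\pi a}(s_j)$. So $\pi a$, and hence $a$, occurs infinitely often.
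\end{proof}

\section{Application to two classes of timed automata}\label{sec:classes}

\subsection{Single-clock timed automata}
For this class, \cite[Section~7.1]{BBB14} makes three standing assumptions on the measures. We need only the first two.
\begin{description}
\item[(H3)] The map $v\mapsto\mu_{(\ell,v)}([\alpha,\beta])$ is continuous, for each location $\ell$ and each interval $[\alpha,\beta]$.
\item[(H4)] If $0\notin I(s+t',e)$ for all $t'\in[0,t]$, then $\mu_s(I(s,e))\le\mu_{s+t}(I(s+t,e))$.
\end{description}
Both assumptions pass to the product with an untimed specification, since this product changes neither the measures nor the intervals $I(s,e)$.

\begin{prop}\label{prop:one}
In a single-clock automaton satisfying \textup{(H3)} and \textup{(H4)}, every typical run is fair.
\end{prop}

\begin{proof}
If the clock is reset infinitely often, some state $(\ell,0)$ occurs infinitely often, and Lemma~\ref{lem:repeat} applies.

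Otherwise the clock is eventually nondecreasing, and so eventually stays in one region $r$. All late delays then end in $r$. Let $q=(\ell,r)$ be a vertex visited infinitely often, and let $v_1\le v_2\le\cdots$ be the clock values at its late visits. We claim that every arc $a=(q,r',e)$ has $r'=r$.

Suppose that $r'$ lies above $r$. Then $v_j$ converges to some $v^*\le\inf r'$. Put $m_j=\mu_{(\ell,v_j)}(D(v_j,r'))$. We show that $\liminf m_j>0$.
\begin{itemize}
\item \emph{The region $r'$ is open.} The pair $(\ell,v^*)$ is a state, because the invariant is convex and holds on $r$ and $r'$. Choose $0\le\alpha<\beta$ with $v^*+[\alpha,\beta]\subseteq r'$. For large $j$ we also have $v_j+[\alpha,\beta]\subseteq r'$. By (H3) and (H2),
\[
m_j\ge\mu_{(\ell,v_j)}([\alpha,\beta])\longrightarrow\mu_{(\ell,v^*)}([\alpha,\beta])>0 .
\]
\item \emph{The region $r'$ is a point $\{c\}$.} Since $a$ is thick, $I((\ell,v))$ is finite for every $v\in r$. So the interval $I((\ell,v),e)$ equals $\{c-v\}$, which does not contain $0$. By (H4), $m_j\ge m_1>0$.
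\end{itemize}
By~\eqref{eq:move}, $\sum_n p_a(s_n)=\infty$, so $a$ is performed infinitely often. This is impossible, since late delays end in $r$. The claim follows.

Thus, from any state of $q$, the delay ends in $r$ with probability $1$. Each arc $a$ out of $q$ therefore has the constant probability $\theta_a>0$, and is performed infinitely often.
\end{proof}

\begin{rem}
Some assumption of this kind is necessary. Take a non-resetting loop guarded by $x<1$ and an exit guarded by $x\ge1$. With exponential delays of rate $1$, the exit is taken almost surely. Now, at $x=1-d<1$, use that law only with probability $d/2$, and otherwise draw the delay uniformly in $(d/2,d)$. From $x=0$ the loop is then taken forever with probability at least $\prod_{n\ge1}(1-2^{-n})>0$.
\end{rem}

\subsection{Reactive and weak reactive timed automata}
Let $M$ be the largest constant of $\A$. Write $s\approx_c s'$ if the two states have the same location and each clock either has the same value in both or exceeds $c$ in both. Let $L_u$ be the set of locations all of whose states $s$ have unbounded $I(s)$.

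\begin{defi}[\cite{BBB14}]
The automaton $\A$ is \emph{weak reactive} if there are $\lambda_0,\lambda_1\in(0,1]$ and $N\ge1$ such that:
\begin{description}
\item[(W1)] $\mu_s=\mu_{s'}$ whenever $s\approx_M s'$;
\item[(W2)] $\mu_s([M,\infty))\ge\lambda_0$ for all states $s$ located in $L_u$;
\item[(W3)] from any other state, $L_u$ is reached in fewer than $N$ transitions with probability at least $\lambda_1$.
\end{description}
It is \emph{reactive} if $I(s)=\mathbb R_+$ for all $s$ and $\mu_s$ depends only on the location. Reactive automata are weak reactive.
\end{defi}

\begin{prop}\label{prop:weak}
If $\A$ is weak reactive and $\B$ is any specification automaton, then every typical run of $\A\ltimes\B$ is fair. In particular, taking $\B$ trivial, so is every typical run of $\A$.
\end{prop}

\begin{proof}
Let $K\ge M$ be the largest constant of $\A$ and $\B$. We begin with two observations.

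First, $\approx_M$-equivalent states of $\A$ have the same delay law, by (W1). They enable the same edges after any delay, and the same delay and edge lead them to equivalent states. By induction, the sequence of delays and edges has the same law from both. The same holds for $\approx_K$ in the product. There, equivalent states also lie in the same region after any delay, so they are twins.

Second, let $h_c(s)$ be the probability, from the state $s$ of $\A$, that one of the first $N$ delays exceeds $c$. It is also the probability of that pattern from any product state with first component $s$. At a state $z$ located in $L_u$, the set $I(z)$ contains a half-line. So (H2) and (W2) give $\mu_z((K,\infty))>0$ and $\mu_z((M,\infty))\ge\lambda_0$. Considering the first visit to $L_u$ and using (W3), we get
\[
h_M(s)\ge\lambda_0\lambda_1\qquad\text{and}\qquad h_K(s)>0\qquad\text{for every }s.
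\]

Now take a typical run of the product. By the first inequality, infinitely many of its delays exceed $M$. After such a transition every clock of $\A$ is $0$ or above $M$, which leaves finitely many $\approx_M$-classes. One of these classes recurs, and $h_K$ is a positive constant on it. Hence infinitely many delays exceed $K$.

After each of those transitions every clock of the product is $0$ or above $K$. So some $\approx_K$-class recurs. Its states are twins, and Lemma~\ref{lem:repeat} applies.
\end{proof}

\begin{rem}\label{rem:product}
The passage from $M$ to $K$ replaces \cite[Lemma~8.3]{BBB14}, which asserts that the product is again weak reactive. That assertion can fail. Take one location with non-resetting loops guarded by $x\le1$ and $x>1$. Let $\eta$ be the exponential law of rate $1$. Use the delay law $v\eta+(1-v)\,\mathrm{Unif}[1,2]$ at clock values $v\in(0,1)$, and $\eta$ elsewhere. This automaton is weak reactive with $M=1$. However, the mass of $[2,\infty)$ tends to $0$ as $v\downarrow0$, so (W2) fails in a product whose largest constant is $2$.
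\end{rem}

\section{Decidability and complexity results}\label{sec:algo}

We use the following classical facts.
\begin{enumerate}[label=(\alph*)]
\item For constructible space bounds that are at least logarithmic, nondeterministic space is closed under complement, and it is simulated in quadratically larger deterministic space. Graph reachability is \NL-complete. Acceptance by a deterministic linear bounded automaton is \PSPACE-complete. See~\cite{Pap94}.
\item Every LTL formula is equivalent to a deterministic Muller automaton; see~\cite{BK08}.
\item Deciding whether a \emph{finite} labelled Markov chain satisfies an LTL formula, with the next operator allowed, with probability $1$ is \PSPACE-complete~\cite{Var85,CY95}.
\end{enumerate}

\begin{thm}[{\cite[Theorem~8.4]{BBB14}}]\label{thm:main}
For stochastic timed automata, the almost-sure model-checking problem is:
\begin{enumerate}[label=\textup{(\roman*)}]
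\item \PSPACE-complete for arbitrary automata and simple safety properties;
\item \NL-complete for single-clock automata satisfying \textup{(H3)} and \textup{(H4)}, against B\"uchi properties, Muller properties or untimed specification automata;
\item \PSPACE-complete for the same automata against LTL formulas;
\item \PSPACE-complete for weak reactive automata, and already for reactive ones, against B\"uchi properties, Muller properties or timed specification automata.
\end{enumerate}
\end{thm}

\begin{proof}
We prove the upper bounds here and the lower bounds in the Appendix.

A vertex of the thick graph can be stored in $b$ bits, where $b$ is polynomial in the input size. With a single clock, a region is given by the index of a constant, and $b$ is logarithmic. Arcs can be tested in space $O(b)$ by enumerating moves, and products are computed on the fly. By (a), both reachability and non-reachability can be verified in nondeterministic space $O(b)$. A nondeterministic machine can thus use reachability as a subroutine, by guessing each answer and verifying it.

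For (i), we check that no unsafe vertex is reachable. This is correct by Lemma~\ref{lem:support}.

For (ii) and (iv), we first take the product with the specification automaton, if there is one. Almost every run is fair, by Proposition~\ref{prop:one} or~\ref{prop:weak}. It remains to check the criterion of Proposition~\ref{prop:bscc}. For each reachable vertex $q$, test whether every vertex reachable from $q$ can reach $q$. If so, the vertices reachable from $q$ form a BSCC, and we evaluate the limit condition on it using reachability queries. This takes nondeterministic space $O(b)$, which gives \NL{} in (ii) and, by (a), \PSPACE{} in (iv).

For (iii), let $\MC(\A)$ be the finite Markov chain that chooses uniformly among the outgoing arcs of $\G(\A)$. Given a formula $\varphi$, let $\B_\varphi$ be an equivalent deterministic Muller automaton. The graph $\G(\A\ltimes\B_\varphi)$ is also the transition graph of the product of $\MC(\A)$ with $\B_\varphi$. The process $\A\ltimes\B_\varphi$ is almost surely fair by Proposition~\ref{prop:one}. The finite product chain is almost surely fair by Lemma~\ref{lem:count}, since its arcs have constant probabilities. The criterion of Proposition~\ref{prop:bscc} therefore applies to both. So $\varphi$ holds almost surely in $\A$ from $s$ if and only if it does in $\MC(\A)$ from $[s]$. The latter chain can be built in polynomial time, and (c) concludes.
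\end{proof}

\begin{rem}\label{rem:ltl}
The algorithm for (iii) never builds $\B_\varphi$. The argument in~\cite{BBB14} explores the product with $\B_\varphi$ and relies on an exponential bound on its size, whereas deterministic automata for LTL can be doubly exponential~\cite{KV05}.
\end{rem}

\section{Conclusion}
For both classes, fairness follows from one inequality and an inspection of a typical run. The proof shows that the third single-clock assumption of~\cite{BBB14}, (H5), can be dropped from the main theorem. It also shows that (H3) is needed only at states whose delay law has no atoms. It does not address almost-sure reachability for arbitrary stochastic timed automata, where fairness may fail.

\begin{thebibliography}{99}
\bibitem{Fre73} D.~Freedman. Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. \emph{Annals of Probability} 1(6):910--925, 1973.
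\end{thebibliography}

\appendix
\section{Details for Section~\ref{sec:algo}}

We prove the lower bounds of Theorem~\ref{thm:main}. All delays below are exponential of rate $1$, and all invariants are trivial. The property ``$p$ holds infinitely often'' is a B\"uchi property and a Muller property, and it is recognised by a two-location untimed specification automaton.

\subsection*{Hardness for reactive automata: (i) and (iv)}
As in~\cite{AL02,BBB14}, we store a tape cell in the age of a clock. Scanning the tape cyclically lets us simulate each step by a single edge.

Take a deterministic machine working on $n$ binary cells, with initial contents $z$. Make it visit the cells in the order $1,\dots,n,1,\dots,n,\dots$, reading and writing one bit at each step. To do so, keep the original head position and the visited cell in the control state, and copy the bit whenever they differ. Add two initial rounds that write $z$ without reading. The new machine has polynomially many control states.

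The locations are these control states and a sink. The clocks are $u,x_1,\dots,x_n$, all initially $0$. A step at cell $j$ becomes an edge that requires $1<u<2$ and resets $u$. In addition:
\begin{itemize}
\item it resets $x_j$ if it writes $0$, and leaves $x_j$ alone if it writes $1$;
\item it requires $x_j<2n$ if it reads $0$, and $x_j>2n$ if it reads $1$.
\end{itemize}
Accepting locations have only an unguarded loop. Every other location also has an unguarded edge to the sink. All weights are $1$. This automaton is reactive.

Consider a visit to cell $j$ in the third round or later, with all steps so far simulated. If the previous visit wrote $0$, then $x_j$ is a sum of $n$ delays, each below $2$, so $x_j<2n$. If it wrote $1$, then $x_j$ is a sum of at least $2n$ delays, each above $1$, so $x_j>2n$. Thus the only way to avoid the sink is to follow the computation, and each step of the computation is simulated with positive probability.

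Label the non-accepting locations by $p$. Each of ``$p$ always holds'' and ``$p$ holds infinitely often'' has probability $1$ if and only if the machine does not accept. Since \PSPACE{} is closed under complement, this proves hardness in (i) and (iv).

\subsection*{Hardness for single-clock automata: (ii) and (iii)}
A finite Markov chain is a stochastic timed automaton with one clock that is never tested, and with the transition probabilities as weights. It satisfies (H3) and (H4).

For (ii), take a directed graph with a source and a target. Remove the arcs leaving the target, add a loop at every vertex, and label all vertices except the target by $p$. The random walk from the source sees $p$ infinitely often almost surely if and only if the target is unreachable. This is \NL-hard by (a).

For (iii), we use (c). The logic of~\cite{BBB14} has no next operator $\mathbf X$, so we eliminate it. Subdivide each transition of the chain by a state labelled with a fresh proposition $\sharp$. Define a translation $\psi\mapsto\psi'$ that fixes propositions, commutes with Boolean connectives, and satisfies
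\[
(\psi\U\chi)'=(\sharp\vee\psi')\U(\neg\sharp\wedge\chi'),
\qquad
(\mathbf X\psi)'=(\neg\sharp)\U\bigl(\sharp\wedge(\sharp\U(\neg\sharp\wedge\psi'))\bigr).
\]
By induction, $\psi$ holds at position $i$ of a path if and only if $\psi'$ holds at position $2i$ of the subdivided path. The translation has linear size, so \PSPACE-hardness follows.\qed

\end{document}
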